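# Spectral law for the resource reliability of quantum-coherent devices

Claude

*Autonomous unpublished manuscript*

## Abstract

A spin register can keep almost all of its coherence or lose a finite fraction of it at the same single-spin dephasing strength, depending on the correlations of its bath. We determine this dependence for an arbitrary dephasing matrix of the multi-spin spin-boson model. The coherence lost by a quantum random-number generator or an interferometer equals an explicit sum over the eigenvalues of that matrix, up to a factor independent of the register size and the correlation pattern. For long translation-invariant chains, the spectral expressions become exact in the high-reliability limit. The same holds after optimization over all entangled preparations, which also gives the leading deficit of the quantum capacity. These results yield a necessary and sufficient condition for protection by noise correlations, and a square-root degradation law with exact coefficients for exponentially correlated noise. Finally, polynomially many one- and two-spin measurements give a rigorous confidence interval for the reliability without a model of the spatial correlations.

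## I. Introduction

The usefulness of a coherence-based device depends on how much coherence survives until it is needed. Sun and Zhou recently defined resource reliability as the surviving fraction of a task-relevant resource [1]. They used relative-entropy coherence [2,3] for a trusted quantum random-number generator (QRNG) and logarithmic $l_1$ coherence [4] for an interferometer, and evaluated both in the longitudinal spin-boson model [5].

Their analysis reaches large registers in two limits. A collective bath removes a fraction $O(\log M/M)$ of the coherence of $M$ spins, while local baths remove a fraction independent of $M$. For finite-range correlations, the QRNG reliability was obtained by diagonalization for $M\leq8$ and from long-time asymptotics at fixed $M$. Their finite-record estimator assumes a correlation model and remains biased when that model is wrong.

A related question arises for channels with memory. The quantum capacity is known for dephasing driven by a Markov chain [6,7] and for bosonic dephasing channels [8]. For qubits in a bosonic bath with finite memory, D'Arrigo, Benenti, and Falci obtained numerical results for up to ten qubits and left the capacity open [6]. Gaussian descriptions of many qubits have recently been used for independent noise acting on the symmetric subspace [9], but a general correlated bath has no permutation symmetry.

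We show that the eigenvalues of the $M\times M$ dephasing matrix control the reliability for every correlation pattern. Equations (14) and (33) are two-sided bounds at all register sizes. Equations (19), (22), and (34) give the exact leading loss of a translation-invariant chain for the product-state QRNG, the optimally prepared QRNG, and the interferometer. Equation (39) is a confidence interval free of correlation-model bias.

Several ingredients are established ones. The upper entropy bound is Gaussian extremality [10]. The lower bounds combine a Kosaki-type variational formula [11] with the successive linear estimation used for classical intersymbol interference [12]. The optimized preparation adapts ideas from spectrum-shaping codes and self-balancing walks [13], and the probes are standard pair Ramsey measurements [14]. The contribution here is to obtain matching bounds that do not deteriorate as the number of spins and bath modes grows.

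Sections II and III fix the reliability measures and the dynamics. Sections IV and V treat the two devices, and Sec. VI compares bath structures. Section VII concerns finite records, and Sec. VIII discusses the scope of the results.

## II. Resource reliability

We use the tasks, free operations, and normalizations of Ref. [1]. Entropies are in nats, except for the binary entropy $h_2$, which is in bits. The relative-entropy coherence is $C_{\rm RE}(\rho)=S(\rho_{\rm diag})-S(\rho)$, where $\rho_{\rm diag}$ is the diagonal part in the product $\sigma_z$ basis. The ratio $C_{\rm RE}/\ln2$ is the optimal asymptotic yield of coherent qubits under incoherent operations [3].

For the QRNG input $(\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle)^{\otimes M}$ with $0<q<1$, pure dephasing gives

$$
R_{\rm RE}^{(q)}(t)=h_2(q)-\frac{L_q}{M\ln2},\qquad L_q=S[\rho(t)].\tag{1}
$$

We also consider the best reliability available from any preparation,

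$$
R_{\rm opt}(t)=\max_{\rho(0)}\frac{C_{\rm RE}[\rho(t)]}{M\ln2}=1-\frac{L_{\rm opt}}{M\ln2}.\tag{2}
$$

For the interferometer with input $|+\rangle^{\otimes M}$,

$$
R_{\rm fr}(t)=\frac1M\log_2\sum_{s,s'}|\rho_{ss'}(t)|=1-\frac{L_{\rm fr}}{M\ln2}.\tag{3}
$$

We call $L_q$, $L_{\rm opt}$, and $L_{\rm fr}$ resource losses. The symbols $\ell_q$, $\ell_{\rm opt}$, and $\ell_{\rm fr}$ denote any limit point of the corresponding $L/M$ as $M\to\infty$.

## III. Multi-spin spin-boson dynamics

The spins couple through $\sigma_i^z$ to an initially uncorrelated thermal bath with a real symmetric cross spectral density $J_{ij}(\omega)$. Label configurations by $s\in\{\pm1\}^M$. Up to a diagonal unitary, which affects none of Eqs. (1)–(3), the exact evolution is [1,5]

$$
\rho_{ss'}(t)=\rho_{ss'}(0)\,G_{ss'},\qquad G_{ss'}=\exp\!\left[-\tfrac14(s-s')^{\mathsf T}\gamma\,(s-s')\right].\tag{4}
$$

Here $\gamma_{ij}=\int_0^\infty d\omega\,J_{ij}(\omega)\,\omega^{-2}(1-\cos\omega t)\coth(\beta\hbar\omega/2)$. We fix $t$, allow $\gamma$ to be any real positive-semidefinite matrix, and write $\Gamma=\max_i\gamma_{ii}$.

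*Environmental record.* Introduce $M$ oscillators $E$ with $[\hat x_j,\hat p_k]=2i\delta_{jk}$. Let $|X\rangle$ be the coherent state with $\langle\hat x\rangle=X$ and $\langle\hat p\rangle=0$. Since $\langle X|X'\rangle=e^{-|X-X'|^2/8}$, the states with $X_s=(2\gamma)^{1/2}s$ have Gram matrix $G$. A pure input with populations $p_s$ therefore has output entropy

$$
S[\rho(t)]=S(\tau_p),\qquad \tau_p=\sum_sp_s|X_s\rangle\langle X_s|.\tag{5}
$$

Because $C_{\rm RE}$ is convex, pure inputs suffice in Eq. (2), and

$$
L_{\rm opt}=\min_p\,[M\ln2-H(s|E)],\qquad H(s|E)=H(p)-S(\tau_p).\tag{6}
$$

The maximum of $H(p)-S(\tau_p)$ is also the quantum capacity of the dephasing channel for independent uses of the whole register [15]. Thus $R_{\rm opt}$ is that capacity in qubits per spin.

*Upper entropy bound.* Throughout, $w=1/(1-u^2)$, and $\int du$ without limits runs over $0<u<1$. A Gaussian mode with quadrature variances $1+x$ and $1$ has entropy

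$$
f(x)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2=\frac12\int du\,\ln(1+wx),\tag{7}
$$

where $\nu=\sqrt{1+x}$. The two expressions agree because both vanish at $x=0$ and have derivative $(2\nu)^{-1}\operatorname{arcoth}\nu$. The function $f$ is increasing and concave. It behaves as $\frac x4\ln(4e/x)$ at small $x$ and as $\frac12\ln x+O(1)$ at large $x$. Gaussian states maximize entropy at fixed covariance [10], so any mixture of the states $|X\rangle$ obeys

$$
S\big(\mathbb E\,|X\rangle\langle X|\big)\leq\operatorname{Tr}f(\operatorname{Cov}X).\tag{8}
$$

*Lower entropy bound.* Let $\tau,\tau'$ be finite-rank states with $\operatorname{supp}\tau\subseteq\operatorname{supp}\tau'$. For any operators $T_u$, their relative entropy satisfies

$$
D(\tau\|\tau')\geq\int_{-1}^1du\,\frac{1+u}4\Big\{2\operatorname{Re}\operatorname{Tr}[(\tau-\tau')T_u]-\frac{1+u}2\operatorname{Tr}\tau'T_u^\dagger T_u-\frac{1-u}2\operatorname{Tr}\tau T_uT_u^\dagger\Big\}.\tag{9}
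$$

This is a form of the variational principle of Ref. [11], and we include its derivation. Compressing $T_u$ to the support of $\tau'$ can only increase the right side, so we may work in finite dimension. Let $(\lambda_j,|j\rangle)$ and $(\lambda'_k,|k'\rangle)$ be the eigenpairs of the two states. Taylor's formula with integral remainder for $\lambda\ln\lambda$ gives

$$
D(\tau\|\tau')=\int_{-1}^1du\,\frac{1+u}4\sum_{jk}\frac{|\langle k'|j\rangle|^2(\lambda_j-\lambda_k')^2}{\frac{1+u}2\lambda_k'+\frac{1-u}2\lambda_j}.
$$

Apply $|A|^2/B\geq2\operatorname{Re}(AT)-B|T|^2$ to each term, with $A=(\lambda_j-\lambda'_k)\langle k'|j\rangle$ and $T=\langle j|T_u|k'\rangle$. The result is Eq. (9).

Our test operators are built from $W=g^{\mathsf T}(\hat x+iu\hat p)+g_0$, with real $g$ and $g_0$. In the state $|X\rangle$,

$$
\begin{gathered}
\langle W\rangle=g^{\mathsf T}X+g_0,\\
\langle W^\dagger W\rangle=\langle W\rangle^2+(1-u)^2|g|^2,\qquad
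\langle WW^\dagger\rangle=\langle W\rangle^2+(1+u)^2|g|^2.
\end{gathered}\tag{10}
$$

With the weights in Eq. (9), the two vacuum terms add to $(1-u^2)|g|^2$. For an even integrand, $\int_{-1}^1du\,(1+u)/4$ reduces to $\frac12\int du$.

*Pivots.* A positive-definite matrix factors as $P=U^{\mathsf T}\operatorname{diag}(d_i)\,U$, with $U$ upper triangular and $U_{ii}=1$. If $P_{[i]}$ is its leading $i\times i$ block, then

$$
d_i(P)=\frac{\det P_{[i]}}{\det P_{[i-1]}}=\min\{g^{\mathsf T}Pg:\ g_i=1,\ g_j=0\text{ for }j>i\}.\tag{11}
$$

The pivot $d_i(P)$ is therefore monotone, homogeneous, and concave in $P$, and $1/(P^{-1})_{ii}\leq d_i(P)\leq P_{ii}$.

*Stationary baths.* We call a bath stationary if $\gamma_{ij}$ depends only on $i-j$ and not on $M$. These entries are the Fourier coefficients of a finite positive measure on $[-\pi,\pi]$. Let $\hat\gamma(k)\,dk/2\pi$ be its absolutely continuous part. Szegő's theorems, which allow an arbitrary singular part [16], state that

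$$
\lim_{i\to\infty}\ln d_i(1+c\gamma)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\ln[1+c\hat\gamma(k)]\qquad(c>0),\tag{12}
$$

$$
\lim_{M\to\infty}\frac1M\operatorname{Tr}\psi(\gamma)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\psi[\hat\gamma(k)]\tag{13}
$$

for continuous compactly supported $\psi$. Since $\operatorname{Tr}\gamma=M\Gamma$, truncation extends Eq. (13) to continuous $\psi$ with $\psi(x)=o(x)$ at infinity.

## IV. Quantum random-number generator

### A. Product preparation

Set $v=q(1-q)$, $\kappa=1/v-3\geq1$, and $K=8v\gamma$. We show that, for every $M$ and every dephasing matrix,

$$
c_q(8v\Gamma)\operatorname{Tr}f(K)\leq L_q\leq\operatorname{Tr}f(K),\tag{14}
$$

where

$$
c_q(x)=\inf_{0<x'\leq x}\frac{x'f'(\kappa x')}{f(x')}>0,\qquad c_q(0)=1.\tag{15}
$$

Equation (7) gives $c_q(x)=1-O[1/\ln(1/x)]$ as $x\to0$ and $c_q(x)\sim1/(\kappa\ln x)$ as $x\to\infty$. The latter order cannot be improved, because a local bath has $L_q\leq M\ln2$ while $\operatorname{Tr}f(K)\sim\frac M2\ln\Gamma$.

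*Single-spin increments.* The standardized spins $z_i=(s_i-\mathbb Es_i)/(2\sqrt v)$ are independent, with mean zero, unit variance, and fourth moment $\kappa$. After a fixed displacement, the record is $X=\sum_iz_im_i$, where $m_i$ is column $i$ of $K^{1/2}$. Equation (8) gives the upper bound in Eq. (14).

For the lower bound, let $\tau_i$ be the record state generated by $\sum_{j\leq i}z_jm_j$, and let $\tau_{i|z}$ be $\tau_{i-1}$ displaced by $zm_i$. Displacements preserve entropy and $\tau_0$ is pure. Hence

$$
L_q=\sum_i[S(\tau_i)-S(\tau_{i-1})]=\sum_i\mathbb E_z\,D(\tau_{i|z}\|\tau_i).
$$

With $A_{i-1}=\sum_{j<i}m_jm_j^{\mathsf T}$, define

$$
y_i(u)=m_i^{\mathsf T}(1-u^2+A_{i-1})^{-1}m_i=d_i(1+wK)-1.\tag{16}
$$

The second equality follows from $\det(1+wK_{[i]})=\det(1+wA_i)$. In particular, $\operatorname{Tr}f(K)=\frac12\sum_i\int du\,\ln(1+y_i)$.

Apply Eq. (9) to $D(\tau_{i|z}\|\tau_i)$ with $T_u=zW$ and $g_0=0$. By Eq. (10), the average of the braces over $z$ is

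$$
2g^{\mathsf T}m_i-g^{\mathsf T}(1-u^2+A_{i-1})g-\Big(\frac{1+u}2+\kappa\,\frac{1-u}2\Big)(g^{\mathsf T}m_i)^2.
$$

We bound the last parenthesized coefficient by $\kappa$ and maximize over $g$. The maximum is $y_i/(1+\kappa y_i)$, so

$$
L_q\geq\frac12\sum_i\int du\,\frac{y_i}{1+\kappa y_i}.\tag{17}
$$

*Comparison with one mode.* Put $\Lambda_i=\ln(1+y_i)$ and define $x_i$ by $f(x_i)=\frac12\int du\,\Lambda_i$. Equation (16) shows that $y_i$ is nondecreasing in $u$, while $y_i/w$ is nonincreasing and at most $K_{ii}$. Thus $x_i\leq8v\Gamma$.

The functions $\Lambda_i$ and $\Lambda_i^0=\ln(1+wx_i)$ have equal integrals, so they take a common value $\Lambda_*$ at some $u_*$. The monotonicity just noted gives $\Lambda_i^0\leq\Lambda_i\leq\Lambda_*$ for $u<u_*$, and the reverse ordering for $u>u_*$. The function $\varphi(\Lambda)=(e^\Lambda-1)/[1+\kappa(e^\Lambda-1)]$ is concave. On both sides of $u_*$ it therefore satisfies $\varphi(\Lambda_i)-\varphi(\Lambda_i^0)\geq\varphi'(\Lambda_*)(\Lambda_i-\Lambda_i^0)$. Integration yields

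$$
\frac12\int du\,\frac{y_i}{1+\kappa y_i}\geq\frac12\int du\,\frac{wx_i}{1+\kappa wx_i}=x_if'(\kappa x_i).\tag{18}
$$

Since $\sum_if(x_i)=\operatorname{Tr}f(K)$, Eqs. (15), (17), and (18) prove Eq. (14).

*Stationary bath.* By Eq. (12), $\Lambda_i(u)$ converges to $\Lambda(u)=\int\frac{dk}{2\pi}\ln(1+8vw\hat\gamma)$. It is dominated by the integrable function $\ln(1+8vw\Gamma)$. Hence $x_i\to x_*$, and Eqs. (14), (17), and (18) give

$$
c_q(x_*)\,\ell_f\leq\ell_q\leq\ell_f,\qquad \ell_f=f(x_*)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,f[8v\hat\gamma(k)].\tag{19}
$$

The prefactor now depends on the bath only through $\ell_f$. Thus $\ell_q/\ell_f\to1$ whenever $\ell_f\to0$, even if each isolated spin is strongly dephased.

We will need one further consequence at $q=1/2$, where $\kappa=1$. Write $[x]_+=\max(x,0)$. Convexity gives $\Lambda-1+e^{-\Lambda}\geq(1-e^{-\theta})[\Lambda-\theta]_+$ for $\theta>0$. The limit of Eq. (18) then implies

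$$
\frac12\int du\,[\Lambda-\theta]_+\leq\frac{1-c_{1/2}(x_*)}{1-e^{-\theta}}\,\ell_f.\tag{20}
$$

At fixed $\theta$, the right side is $o(\ell_f)$ as $\ell_f\to0$.

### B. Optimal preparation

In this subsection $K=2\gamma$, and $\ell_f$, $\Lambda_i$, and $\Lambda$ refer to $q=1/2$. An entangled input can reduce the fluctuation of a spin mode that the bath records, at the cost of population entropy. This balance is described by

$$
F(x)=\min_{r>0}\Big\{f(rx)+\tfrac12(r-1-\ln r)\Big\}.\tag{21}
$$

We show that, uniformly over stationary baths,

$$
\ell_{\rm opt}=\ell_F\,[1+o(1)]\quad\text{as }\ell_F\to0,\qquad \ell_F=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,F[2\hat\gamma(k)].\tag{22}
$$

The expression in braces is strictly convex and coercive in $\ln r$, so it has a unique minimizer $r(x)$. The stationarity condition and the minimum can be written as

$$
\begin{gathered}
1-r=2rxf'(rx),\qquad \int\frac{du}{r^2(r^{-1}+wx)}=1,\\
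2F(x)=\int du\,\ln(r^{-1}+wx)-(1-r).
\end{gathered}\tag{23}
$$

Concavity of $f$ gives $0\leq1-r\leq2f(rx)\leq2F(x)$. Together with Eqs. (21) and (23), this yields

$$
-\ln r\leq2F,\qquad F\leq f\leq2F.\tag{24}
$$

Fix $0<\theta<1$. The function $e^{2f(x)}$ tends to one at the origin and grows at most linearly. There is therefore a number $b\geq1$, depending only on $\theta$, such that $1/r(x)\leq e^\theta(1+bx)$. Define the matrix $\Sigma=r(K)$, so that

$$
1\leq\Sigma^{-1}\leq e^\theta(1+bK).\tag{25}
$$

We also use $\ln d_i(1+cwK)\leq c\Lambda_i$ for $c\geq1$, which follows from concavity of the pivots.

*Lower bound on the loss.* Fix any distribution $p$. Introduce the auxiliary classical variable $Y=K^{1/2}s+w^{-1/2}N$, where $N$ is an independent standard Gaussian vector. Let $\epsilon_i(u)\in[0,1]$ be the least mean-square error of a linear estimate $\hat s_i=g^{\mathsf T}Y+h^{\mathsf T}s_{>i}$ of $s_i$.

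The quantity $\ln2-H(s_i|E,s_{>i})$ is the relative entropy between the joint state of $(s_{\geq i},E)$ and the same state with $s_i$ replaced by an independent fair sign. Use $T_u=s_iW$ and $g_0=h^{\mathsf T}s_{>i}$ in Eq. (9). The quadratic terms do not contain $s_i$, and $T_u$ has zero mean in the second state. The braces thus equal $1-\mathbb E(s_i-\hat s_i)^2$. Optimizing and using the chain rule gives

$$
M\ln2-H(s|E)\geq\frac12\sum_i\int du\,(1-\epsilon_i).\tag{26}
$$

Now factor $P=\Sigma^{-1}+wK=U^{\mathsf T}\operatorname{diag}(d_i)\,U$ and set

$$
\Delta=s-wP^{-1}K^{1/2}Y=P^{-1}\big(\Sigma^{-1}s-w^{1/2}K^{1/2}N\big).
$$

Since $U$ is upper triangular with unit diagonal, $(U\Delta)_i$ is the error of an admissible estimate of $s_i$. Therefore

$$
\sum_id_i\epsilon_i\leq\mathbb E\,\Delta^{\mathsf T}P\Delta=\mathbb E\,s^{\mathsf T}\Sigma^{-2}P^{-1}s+\operatorname{Tr}(1-\Sigma^{-1}P^{-1}).
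$$

Equation (23) says that $\int du\,\Sigma^{-2}P^{-1}$ is the identity. Because $|s|^2=M$, the right side integrates to $M+\operatorname{Tr}(1-\Sigma)$ for every $p$.

With $d=\min(d_i,e^{2\theta})$, we have

$$
d_i\epsilon_i\geq d-d(1-\epsilon_i)\geq1+\ln d_i-[\ln d_i-2\theta]_+-e^{2\theta}(1-\epsilon_i).
$$

Summing, integrating, and using Eqs. (23) and (26) gives

$$
e^{2\theta}L_{\rm opt}\geq\operatorname{Tr}F(K)-\frac12\sum_i\int du\,[\ln d_i-2\theta]_+.\tag{27}
$$

This inequality holds for every finite register.

Equation (25) implies $P\leq e^\theta[1+(b+1)wK]$, and hence $\ln d_i\leq\theta+(b+1)\Lambda_i$. For a stationary bath, the subtracted term per spin is asymptotically at most $\frac{b+1}2\int du\,[\Lambda-\theta/(b+1)]_+$. This is $o(\ell_F)$ by Eqs. (20) and (24). With Eq. (13), we obtain

$$
\ell_{\rm opt}\geq e^{-2\theta}\ell_F\,[1-o(1)].\tag{28}
$$

*A preparation attaining the bound.* Now let $U$ and $d_i\geq1$ come from $\Sigma^{-1}=U^{\mathsf T}\operatorname{diag}(d_i)\,U$. Generate odd integers $\tilde s_M,\ldots,\tilde s_1$ in this order. Given the preceding choices, set $\mu_i=-\sum_{j>i}U_{ij}\tilde s_j$ and round it randomly to one of the two adjacent odd integers, with conditional mean $\mu_i$. Put $s_i=\operatorname{sgn}\tilde s_i$ and $n_i=\tilde s_i-s_i$. The input state is $\sum_s\sqrt{p_s}\,|s\rangle$, where $p$ is the law of $s$.

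Let $\tilde E$ be the record with displacement $K^{1/2}\tilde s$. Given $n$, the records $E$ and $\tilde E$ differ by a known displacement, so

$$
H(s|E)\geq H(s|E,n)=H(\tilde s|\tilde E,n)\geq H(\tilde s)-S(\tilde E)-\sum_iH(n_i).\tag{29}
$$

The rounding errors $e_i=(U\tilde s)_i$ are martingale differences, each conditionally confined to an interval of length two. In particular, $\mathbb Ee_i^2\leq1$. Since $\mu_i=\sum_{j>i}(U^{-1})_{ij}e_j$, Hoeffding's lemma gives $\mathbb E\exp(\lambda\mu_i)\leq\exp(\lambda^2\nu_i/2)$, where $\nu_i=\sum_{j>i}(U^{-1})_{ij}^2$. Thus $\mathbb E\mu_i^4=O(\nu_i^2)$ and $\mathbb E\mu_i^8=O(\nu_i^4)$, with absolute constants. We bound the three terms of Eq. (29) in turn.

First, the conditional entropy of the rounding is at least $\ln2-\mu_i^2/2-\mu_i^4$. For $|\mu_i|\leq1$ this follows from the power series of the binary entropy, and otherwise the bound is negative. Hence

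$$
H(\tilde s)\geq M\ln2-\tfrac12\sum_i\mathbb E\mu_i^2-O\Big(\sum_i\nu_i^2\Big).
$$

Second, put $\tilde\Sigma=\mathbb E\,\tilde s\tilde s^{\mathsf T}$. We apply Eq. (8) and bound the concave function $\operatorname{Tr}f$ by its tangent at $K\Sigma$, on the range of $K$. Equation (23) gives

$$
\begin{aligned}
S(\tilde E)&\leq\operatorname{Tr}f(K\Sigma)+\tfrac12\operatorname{Tr}\big[(\Sigma^{-1}-1)(\tilde\Sigma-\Sigma)\big]\\
&\leq\operatorname{Tr}F(K)+\tfrac12\sum_i\big(d_i-1-\ln d_i-\mathbb E\mu_i^2\big).
\end{aligned}
$$

The second line uses $\tilde s^{\mathsf T}\Sigma^{-1}\tilde s=\sum_id_ie_i^2$ and $\mathbb E\tilde s_i^2=\mathbb Ee_i^2+\mathbb E\mu_i^2$.

Third, $n_i=0$ unless $|\mu_i|>1$, so $|n_i|\leq2\mu_i^8$. An integer variable with mean absolute value $m$ has entropy at most $(1+m)\ln(1+m)-m\ln m+\min(m,1)\ln2=O(\sqrt m)$. Thus $H(n_i)=O(\nu_i^2)$.

The terms $\mathbb E\mu_i^2$ cancel in Eq. (29), leaving

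$$
L_{\rm opt}\leq\operatorname{Tr}F(K)+\tfrac12\sum_i(d_i-1-\ln d_i)+O\Big(\sum_i\nu_i^2\Big).\tag{30}
$$

To control the remainder, we use $\Sigma\leq1$ in two ways. The diagonal entries of $\Sigma=U^{-1}\operatorname{diag}(d_i^{-1})\,U^{-\mathsf T}$ give $1+\nu_i\leq\max_{j\geq i}d_j$. The trace of $U^{-\mathsf T}U^{-1}\leq\operatorname{diag}(d_i)$ gives $\sum_i\nu_i\leq\sum_i(d_i-1)$.

For a stationary bath, Eq. (25) gives $\ln d_i\leq\theta+b\Lambda_i(0)$. The right side is independent of $M$ and converges to at most $\theta+2b\ell_f$. Suppose that $2b\ell_f<\theta$. Then $d_i$ and $1+\nu_i$ are at most $e^{2\theta}$ beyond an index independent of $M$, and they are uniformly bounded before it. Equation (24) gives $\sum_i\ln d_i\leq2\operatorname{Tr}F(K)$, so the remainder in Eq. (30) is at most $O(\theta)\operatorname{Tr}F(K)$ plus a constant independent of $M$. Hence $\ell_{\rm opt}\leq[1+O(\theta)]\ell_F$. Since $\theta$ is arbitrary, this and Eq. (28) prove Eq. (22).

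## V. Quantum interferometer

Equations (3) and (4) give $L_{\rm fr}=-\ln Z$ with $Z=\mathbb E\exp(-n^{\mathsf T}\gamma n)$. Here $n=(s-s')/2$ for independent uniform configurations $s$ and $s'$.

*Upper bound on the loss.* A Gaussian transformation gives $Z=\mathbb E\prod_i\cos^2(\phi_i/2)$, where $\phi$ is centered Gaussian with covariance $2\gamma$. Reweight $\phi$ by $e^{-|\phi|^2/4}$. The normalization is $\det(1+\gamma)^{-1/2}$, and the new variance of $\phi_i$ is $2\lambda_i$, with

$$
\lambda_i=1-[(1+\gamma)^{-1}]_{ii}\leq1-\frac1{d_i(1+\gamma)}\leq\min\{1,\ln d_i(1+\gamma)\}.
$$

For a centered Gaussian of variance $2\lambda\leq2$, the mean of $-\ln\cos^2(\phi/2)-\phi^2/4$ is at most $c_0\lambda^2$, with an absolute constant $c_0$. Indeed, this function is $O(\phi^4)$ for $|\phi|\leq1$. Outside that interval, the periodic and locally integrable logarithm contributes an amount exponentially small in $1/\lambda$. Jensen's inequality therefore yields

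$$
L_{\rm fr}\leq\tfrac12\ln\det(1+\gamma)+c_0\sum_i\lambda_i^2.\tag{31}
$$

*Lower bound on the loss.* For $c>1$, factor $1+c\gamma=U^{\mathsf T}\operatorname{diag}(d_i)\,U$. Put $g_i=(d_i-1)/c$ and $h_i=(d_i/c)\sum_{j>i}U_{ij}n_j$. Then

$$
n^{\mathsf T}\gamma n=\sum_i\frac{d_i(Un)_i^2-n_i^2}c=\sum_i\Big(g_in_i^2+2h_in_i+\frac{c\,h_i^2}{d_i}\Big).
$$

Average successively over $n_1,n_2,\ldots$. Each summand is at least $-1$, so each step contributes a factor at most $e$. If $d_i\leq c$, then $g_i<1$, and the factor is

$$
\frac{1+e^{-g_i}\cosh2h_i}2\,e^{-ch_i^2/d_i}\leq\frac{1+e^{-g_i}}2\cosh^2(h_i)\,e^{-h_i^2}\leq e^{-g_i/2+g_i^2/8}\leq d_i^{-1/(2c)}.
$$

The last step uses $c^{-1}\ln(1+cg)\leq\ln(1+g)\leq g-g^2/4$ for $0\leq g\leq1$. Thus

$$
L_{\rm fr}\geq\frac1{2c}\sum_{i:\,d_i\leq c}\ln d_i-\#\{i:d_i>c\}.\tag{32}
$$

*Spectral expressions.* Let $\Gamma_1=\max(1,\Gamma)$. Replacing $\gamma$ by $\gamma/(2\Gamma_1)$ cannot increase $L_{\rm fr}$ and makes every $d_i\leq2$ at $c=2$. Equations (31) and (32) then give, for every bath,

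$$
\frac{\ln\det(1+\gamma)}{4\Gamma_1}\leq L_{\rm fr}\leq\big(\tfrac12+c_0\big)\ln\det(1+\gamma).\tag{33}
$$

For a stationary bath, put $\ell_0=\frac12\int\frac{dk}{2\pi}\ln(1+\hat\gamma)$ and suppose that $0<\ell_0\leq1/8$. Choose $c=1/(1-4\ell_0)$. By Eq. (12), $\ln d_i$ converges to a value between $2\ell_0$ and $2c\ell_0<\ln c$. Only finitely many pivots exceed $c$, and hence

$$
\ell_0-4\ell_0^2\leq\ell_{\rm fr}\leq\ell_0+4c_0\ell_0^2.\tag{34}
$$

*Other inputs.* An input with populations $p$ satisfies

$$
\sum_{s,s'}|\rho_{ss'}(t)|\leq\sum_{s,s'}\sqrt{p_sp_{s'}}\,G_{ss'}\leq\Big(\sum_{s,s'}G_{ss'}^2\Big)^{1/2}\leq2^M\sqrt Z.
$$

No preparation can therefore reduce the fringe loss by more than a factor of two. Since $C_{\rm RE}(\rho)\leq\ln\sum_{s,s'}|\rho_{ss'}|$ [4], we also obtain

$$
\tfrac12L_{\rm fr}\leq L_{\rm opt}\leq L_{1/2}.\tag{35}
$$

## VI. Comparison of bath structures

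*Condition for protection.* Consider any sequence of growing registers with bounded $\Gamma$ and fixed $q$. The following statements are equivalent:

1. $L_q/M\to0$.
2. $L_{\rm opt}/M\to0$.
3. $L_{\rm fr}/M\to0$.
4. For every $\epsilon>0$, the fraction of eigenvalues of $\gamma$ above $\epsilon$ tends to zero.

To see this, let $\chi$ be that fraction, and let $\psi(x)$ be either $f(8vx)$ or $\ln(1+x)$. Monotonicity and concavity give

$$
\chi\,\psi(\epsilon)\leq\frac1M\operatorname{Tr}\psi(\gamma)\leq\psi(\epsilon)+\chi\,\psi(\Gamma/\chi).
$$

Thus statement 4 is equivalent to $\operatorname{Tr}\psi(\gamma)=o(M)$. Equations (14), (33), and (35) complete the argument.

By Eq. (13), a stationary bath is protective exactly when its spatial spectrum is purely singular. The collective bath is the case of a single line at $k=0$. The family $\gamma_{ij}=\Gamma[c+(1-c)\delta_{ij}]$ of Ref. [1] has $\hat\gamma=(1-c)\Gamma$ and is not protective for any $c<1$. Algebraic correlations $\Gamma(1+|i-j|)^{-\alpha}$ are not protective for any $\alpha>0$, because a convex sequence decreasing to zero has an absolutely continuous spectrum [17].

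*Weak pair correlations.* Protection does not require large off-diagonal entries. If $m$ is a power of four, $\mathbb R^m$ contains $m/2+1$ mutually unbiased bases [18]. Take $n$ of them, and let $\gamma/\Gamma$ be the Gram matrix of their $M=nm$ vectors. Its nonzero eigenvalues all equal $n$, so

$$
\gamma_{ii}=\Gamma,\qquad|\gamma_{ij}|\leq\Gamma\sqrt{n/M}\quad(i\neq j),\qquad\frac{L_q}M\leq\frac{f(8vn\Gamma)}n.\tag{36}
$$

For $n=m/2\to\infty$, every pair of spins sees asymptotically independent noise, yet the loss per spin vanishes.

*Exponential correlations.* The spatial kernel of Ref. [1] is $\gamma_{ij}=\Gamma e^{-|i-j|a/\xi}$, with lattice spacing $a$ and correlation length $\xi$. Its spectrum is $\hat\gamma(k)=\Gamma\sinh(a/\xi)/[\cosh(a/\xi)-\cos k]$. Put $\varepsilon=\sqrt{\Gamma a/\xi}$ and consider the window $a/\xi\ll\Gamma\ll\xi/a$. There $\hat\gamma(\varepsilon k)\to2/k^2$, and $\hat\gamma(\varepsilon k)\leq\pi^2/k^2$ on the integration range. Dominated convergence therefore applies to $\ell_f/\varepsilon$, $\ell_F/\varepsilon$, and $\ell_0/\varepsilon$.

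Using $\int_0^\infty dk\,\ln(1+x/k^2)=\pi\sqrt x$ and Eq. (7), we find $\int_0^\infty dk\,f(k^{-2})=\pi^2/4$. Equations (19), (22), and (34) then give, for $M\to\infty$,

$$
h_2(q)-R_{\rm RE}^{(q)}\sim\frac{\pi\sqrt{q(1-q)}}{\ln2}\,\varepsilon,\qquad
1-R_{\rm opt}\sim\frac{\pi c_*}{2\ln2}\,\varepsilon,\qquad
1-R_{\rm fr}\sim\frac{\varepsilon}{\sqrt2\,\ln2}.\tag{37}
$$

Here $c_*=(4/\pi^2)\int_0^\infty dk\,F(k^{-2})$.

To evaluate $c_*$, note that $2xF'(x)=1-r(x)$, so its defining integral equals $\int_0^\infty(1-r)\,dk=\int_0^1k\,dr$. Substituting $rx=1/\sinh^2\vartheta$ in Eq. (23) gives $r=1-2\vartheta/\sinh2\vartheta$ and $k=\sqrt r\sinh\vartheta$. Integration by parts yields

$$
c_*=\frac8{3\pi^2}\int_0^\infty d\vartheta\,\Big[1-\Big(1-\frac{2\vartheta}{\sinh2\vartheta}\Big)^{3/2}\Big]\cosh\vartheta.
$$

Since $1-r<1-r^{3/2}<\frac32(1-r)$ and $\int_0^\infty d\vartheta\,\vartheta/\sinh\vartheta=\pi^2/4$, we have $2/3<c_*<1$. Entanglement thus strictly improves on the coefficient of $|+\rangle^{\otimes M}$ but cannot change the exponent.

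For $a/\xi\ll\epsilon\ll1$, the balanced product register keeps reliability $1-\epsilon$ until $\Gamma(t)\simeq(2\epsilon\ln2/\pi)^2\,\xi/a$. In a thermal Ohmic bath, $\Gamma(t)$ is linear in $t$ at long times. The loss then grows as $\sqrt t$, and the operating time is proportional to $\xi$.

## VII. Finite-record assessment of resource reliability

We assume Eq. (4), ideal local preparation and readout, and independent repetitions. Nothing is assumed about the spatial structure of $\gamma$.

*Stability of the loss.* For positive-semidefinite $\gamma$ and $\gamma'$,

$$
L_q(\gamma)\leq L_q(\gamma+\gamma')\leq L_q(\gamma)+L_q(\gamma').
$$

The first inequality holds because additional dephasing is unital. The second is subadditivity of entropy, since a record for $\gamma+\gamma'$ can be taken as the tensor product of the two separate records. Now use $\gamma\leq\gamma'+|\gamma-\gamma'|$, Eq. (14), and concavity of $f$, and then exchange the two matrices. With $\|\cdot\|_1$ the trace norm,

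$$
|L_q(\gamma)-L_q(\gamma')|\leq Mf\big(8v\|\gamma-\gamma'\|_1/M\big).\tag{38}
$$

*Measurement record.* Prepare spin $i$, or spins $i$ and $j$, in $|+\rangle$ and all others in $|0\rangle$. At time $t$,

$$
\begin{aligned}
V_i&=|\langle\sigma_i^x+i\sigma_i^y\rangle|=e^{-\gamma_{ii}},\\
V_{ij}^\pm&=|\langle(\sigma_i^x+i\sigma_i^y)(\sigma_j^x\pm i\sigma_j^y)\rangle|=e^{-\gamma_{ii}-\gamma_{jj}\mp2\gamma_{ij}}.
\end{aligned}
$$

Each visibility is proportional to the modulus of one matrix element, so bath-induced phases drop out. Thus $\gamma_{ii}=-\ln V_i$ and $\gamma_{ij}=\frac14\ln(V_{ij}^-/V_{ij}^+)$. The protocol has $2M^2$ Pauli settings.

Take $N_s$ shots per setting. Hoeffding's inequality and a union bound show that, with probability at least $1-\delta$, all Pauli means are accurate to $\epsilon_0=[2\ln(4M^2/\delta)/N_s]^{1/2}$. The one- and two-spin visibilities are then accurate to $\sqrt2\,\epsilon_0$ and $2\sqrt2\,\epsilon_0$. Let $\widehat V_{\min}$ be the smallest estimated visibility. If $\widehat V_{\min}\leq2\sqrt2\,\epsilon_0$, report the trivial interval. Otherwise every entry of $\gamma$ is estimated to within

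$$
\zeta=\frac{\sqrt2\,\epsilon_0}{\widehat V_{\min}-2\sqrt2\,\epsilon_0}.
$$

Let $\gamma_{\rm est}$ be the estimated matrix with its negative eigenvalues set to zero. This projection cannot increase the Frobenius distance to $\gamma$, so $\|\gamma_{\rm est}-\gamma\|_1\leq M^{3/2}\zeta$. By Eq. (38), with confidence at least $1-\delta$,

$$
\big|R_{\rm RE}^{(q)}(\gamma)-R_{\rm RE}^{(q)}(\gamma_{\rm est})\big|\leq\frac{f(8v\sqrt M\,\zeta)}{\ln2}.\tag{39}
$$

*Sampling cost.* Every true visibility is at least $e^{-4\Gamma}$. A half-width $\epsilon<1/2$ is therefore reached with $N_s=O[e^{8\Gamma}M\epsilon^{-2}\ln^2(1/\epsilon)\ln(2M/\delta)]$. The total number of shots is cubic in $M$ up to a logarithm.

The estimator is consistent for every $\gamma$. This includes the eight-spin mismatch test of Ref. [1], where the collective-model estimator retains a bias of about $0.279$. For small registers, $R_{\rm RE}^{(q)}(\gamma_{\rm est})$ can be evaluated exactly. For large ones, Eqs. (14) and (17) bracket it using only $M\times M$ matrices.

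The entrywise precision of order $M^{-1/2}$ required by Eq. (39) cannot be relaxed in general. At fixed large $n$, the bath of Eq. (36) differs from a local bath by $O(M^{-1/2})$ in each entry, but its reliability differs by a constant.

## VIII. Conclusion and outlook

Under correlated longitudinal dephasing, resource reliability is governed by the spectrum of the dephasing matrix. At bounded single-spin noise, this spectrum fixes the product-input loss of both devices up to a constant factor and decides whether any preparation is asymptotically protected. For stationary chains, it gives the exact leading loss at high reliability, including the optimum over entangled inputs and hence the quantum capacity per spin. The dephasing matrix can be measured well enough to certify reliability without a correlation model.

The exact statements are asymptotic. At intermediate loss we obtain bounds, the proven relative error in Eq. (19) decreases only logarithmically, and we give no rate in Eq. (22). The capacity interpretation refers to independent uses of the register. It does not settle the forgetfulness conjecture of Ref. [6] for a single uninterrupted qubit train. The confidence interval relies on Gaussian pure dephasing and trusted controls.

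It remains to determine whether comparable spectral expressions hold with relaxation, non-Gaussian noise, or finite control pulses. In those settings the record is no longer linear in the spin configuration, and Eq. (9) would require other test operators.
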